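\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathfrak D}
\newcommand{\p}{\mathfrak p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{Preserving zeros of a polynomial\\ without surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
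\maketitle

\begin{abstract}
We describe arbitrary maps on subsets of $\M_n(\FF)$ which preserve the
zeros of a multilinear polynomial of degree $k$ in both directions. The
field is arbitrary and surjectivity is not assumed. The description
covers all $n\ge3$ if the sum of the coefficients is nonzero or $k=2$,
and every nonzero polynomial if $n\ge12$ and $k\le 2n-10$.
\end{abstract}

\section{Introduction}

The study of linear maps that respect a polynomial equation in several
matrices began with the theorem of Watkins \cite{W} on commuting pairs.
Chebotar, Fong and Lee \cite{CFL} asked for a description in the case
of a general polynomial. For multilinear polynomials of degree less
than $2n$, Alaminos, Bre\v sar, \v Spenko and Villena \cite{ABSV}
obtained one for linear bijections preserving scalar matrices, in
characteristic zero and for $n\ne2,4$.

Guterman and Kuzma \cite{GK} showed that linearity can be abandoned
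when the coefficients of the polynomial have nonzero sum. Their main
theorem concerns a surjection between two sets of matrices over an
algebraically closed field, both containing all rank-one matrices and
all idempotents of rank $n-1$. If it preserves the zeros in both
directions, then on rank-one matrices it is composed of a similarity, a
field automorphism, scalar factors and possibly the transposition. They
describe the map on its whole domain when the degree $k$ is at least
$3$, $n\ge4$, and the characteristic is not $2$. They also remove
surjectivity when a certain $k\times k$ matrix of sums of coefficients
is invertible. That condition fails for $xy+yx$, for $xyz+zyx$, and for
every symmetric polynomial.

When the coefficients add up to zero, the basic example is $xy-yx$.
Non-linear bijections preserving commutativity in both directions were
described by \v Semrl \cite{S} over the complex numbers, and by
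Dolinar, Guterman, Kuzma and Oblak \cite{DGKO} over fields with
sufficiently many elements. Some further polynomials are reduced to
this case in \cite{GK}, again for surjective maps. These results
suggest the following question.

\medskip
{\bf Problem.} Does the same description hold for an arbitrary map,
over an arbitrary field, and for every nonzero multilinear polynomial
of degree $k\ge 2$ which has a nonzero sum of coefficients or satisfies
$k<2n$?
\medskip

Some restriction on the polynomial is unavoidable, since $\M_n(\FF)$
has a multilinear identity of degree $2n$ \cite{AL}.

For a nonzero sum of coefficients we give a complete affirmative
answer. Surjectivity, algebraic closedness and the idempotents of rank
$n-1$ all disappear from the main theorem of \cite{GK}, and the
description on the whole domain extends to $n=3$ and to characteristic
$2$. For a zero sum we answer the question when $k=2$, and when
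$n\ge12$ and $k\le2n-10$. The remaining cases are left open. The proofs
replace surjectivity by lower bounds on the dimension of the span of
the image of certain sets of rank-one matrices.

\medskip
Throughout, $n\ge3$, $\FF$ is any field, and $\KK$ is its algebraic
closure. We fix a polynomial of degree $k\ge2$ over $\FF$,
$$\p(x_1,\dots,x_k)=\sum_{\sigma\in\mathcal S_k}\alpha_\sigma
x_{\sigma(1)}\cdots x_{\sigma(k)}\ne0,\qquad\text{and put}\quad
s:=\sum_{\sigma\in\mathcal S_k}\alpha_\sigma .$$
Let $\R\subseteq\M_n(\FF)$ be the set of rank-one matrices and
$\I\subseteq\R$ the set of idempotents in it. A member of $\R$ is
written $xf$, with a column $x$ and a row $f$. Matrices $A,B$ are {\em
orthogonal}, $A\perp B$, if $AB=BA=0$. Thus $xf\perp yg$ means
$fy=gx=0$, and two members of $\R$ commute exactly when they are
orthogonal or proportional. For $\mathcal X\subseteq\R$, we denote by
$\mathcal X^\perp$ the set of members of $\R$ orthogonal to all of
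$\mathcal X$.

\begin{de}
Let $\R\subseteq\D\subseteq\M_n(\FF)$. A map $\Phi:\D\to\M_n(\FF)$ {\em
strongly preserves the zeros of $\p$} if, for all $A_1,\dots,A_k\in\D$,
$$\p(A_1,\dots,A_k)=0\iff\p(\Phi(A_1),\dots,\Phi(A_k))=0.$$
\end{de}

\begin{de}
A map $\Theta$ is {\em standard} if it has one of the forms
$$\Theta(A)=TA^\varphi T^{-1},\qquad
\Theta(A)=T(A^\varphi)^{\tr}T^{-1},$$
where $T\in\mathrm{GL}_n(\FF)$ and $\varphi:\FF\to\FF$ is a field
homomorphism, not necessarily onto, applied to each entry.
\end{de}

Section~\ref{S2} treats the case $s\ne0$, and Section~\ref{S3} the case
$s=0$. Section~\ref{S4} gives examples which delimit the results.

\section{Polynomials with a nonzero sum of coefficients}\label{S2}

Our main result is the following.

\begin{theorem}\label{main}
Let $\FF$ be any field, $n\ge3$, $k\ge2$ and $s\ne0$. Let
$\R\subseteq\D\subseteq\M_n(\FF)$. If $\Phi:\D\to\M_n(\FF)$ strongly
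preserves the zeros of $\p$, then there are a standard map $\Theta$ and
a function $\gamma:\R\to\FF^*$ such that
$$\Phi(A)=\gamma(A)\,\Theta(A)\qquad(A\in\R).$$
\end{theorem}

\begin{corollary}\label{all}
If in addition $k\ge3$, then there are functions $\gamma:\D\to\FF^*$
and $\mu:\D\to\FF$ such that
\begin{equation}\label{form}
\Phi(A)=\gamma(A)\,\Theta(A)+\mu(A)\,\Id
\end{equation}
for every $A\in\D$.
\end{corollary}

The next statement recovers \cite[Theorem 2.1]{GK}.

\begin{corollary}\label{onto}
If, in Theorem~\ref{main}, the image of $\Phi$ contains $\R$, then
$\varphi$ is an automorphism.
\end{corollary}

\subsection{Reduction to the rank of the image of an idempotent}

For a nonzero space of columns $U$ and a nonzero space of rows $U'$, we
call $\{xf\in\R:\ x\in U,\ f\in U'\}$ a {\em cell} of {\em size} $\dim
U+\dim U'$. It is {\em proper} if both dimensions are less than $n$.
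For example, if $R\in\R$ then $R^\perp$ is a proper cell of size
$2n-2$, and it meets $\I$. The cell is a {\em column pencil} if the two
dimensions are $1,n$, and a {\em row pencil} if they are $n,1$. We
often use the fact that no vector space is a union of two proper
subspaces.

\begin{lemma}\label{cells}
{\rm(i)} Let $\C\subsetneq\C'$ be cells, with $\C$ proper. There are
$R\in\C'$ and $Q\in\C^\perp$ such that exactly one of $RQ$, $QR$
vanishes. If $\C$ meets $\I$, one can take $R\in\I$. If $\C'\subseteq
P^\perp$ for some $P\in\I$, one can take $Q\in\I$.

{\rm(ii)} For any two idempotents in a cell, some idempotent of that
cell is orthogonal to neither.
\end{lemma}

\begin{proof}
(i) Let $\C$ be given by $U,U'$. By symmetry, assume that a row
$f\notin U'$ occurs in $\C'$. Choose $y$ with $U'y=0$ and $fy\ne0$, a
nonzero $x\in U$, and a nonzero $g$ with $gU=0$. Put $R=xf$ and $Q=yg$.
If $\C$ contains an idempotent $xf_0$, use this $x$ and add a multiple
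of $f_0$ to $f$ to get $fx=1$. If $\C'\subseteq P^\perp$ with $P=zh$,
take $g=h$ and add a multiple of $z$ to $y$ to get $gy=1$.

(ii) If the idempotents are $xf$ and $x'f'$, choose $y\in U$ with
$fy=1$ and $f'y\ne0$, and take $yf$.
\end{proof}

The next lemma is a variant of \v Semrl's theorem on orthogonality
preserving maps \cite[Theorem 2.3]{S}. We give a proof valid over every
field. It uses the non-surjective fundamental theorem of projective
geometry \cite{F}: an injective map of the projective space of $\FF^n$
to itself, which sends collinear points to collinear points and whose
image is not contained in a line, is induced by $x\mapsto Tx^\varphi$
for a matrix $T$ and a field homomorphism $\varphi$.

\begin{lemma}\label{geom}
Let $\phi:\R\to\R$ satisfy $P\perp R\iff\phi(P)\perp\phi(R)$ for all
$P\in\I$ and $R\in\R\setminus\FF P$. Then there is a standard map
$\Theta$ with $\phi(R)\in\FF^*\Theta(R)$ for all $R\in\R$.
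\end{lemma}

\begin{proof}
{\bf Step 1.} For a cell $\C$, let $d(\C)$ be the dimension of the span
of the columns of the matrices in $\phi(\C)$, plus that of their rows.
Let $P\in\I$. By Lemma~\ref{cells}(i), $d$ is strictly increasing on
cells contained in $P^\perp$. Moreover $d\ge2$ and
$d(P^\perp)\le2n-2$. Every such cell belongs to a chain with sizes
$2,3,\dots,2n-2$, so $d(\C)$ equals the size of $\C$.

A cell of size $2$, or a cell of size $3$ which meets $\I$, lies in
$E_{nn}^\perp$ after a change of basis. Hence $\phi$ respects
proportionality, and
\begin{equation}\label{pencil}
\text{if $P\in\I$ and $R\in\R$ lie in a common pencil, so do
$\phi(P)$ and $\phi(R)$.}
\end{equation}

\step{Step 2} Let $R=xf$ and $R'=x'f'$ be non-proportional, say
$x'\notin\FF x$. Choose $h\notin\FF f$ with $hx=0\ne hx'$. The
equations $fz=0$, $hz=1$ have more than one solution, so we may solve
them with $P:=zh\notin\FF R'$. Then $\phi(P)$ is orthogonal to
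$\phi(R)$ and not to $\phi(R')$. So $\phi(R)$ and $\phi(R')$ are not
proportional.

\step{Step 3} A rank-one matrix that shares a pencil with each of two
non-proportional members of a pencil $\C$ belongs to $\C$. Every pencil
contains two idempotents, so by \eqref{pencil} it is mapped into a
unique pencil.

Suppose that the two pencils through an idempotent, say $E_{11}$, are
mapped into pencils of the same kind. These then coincide; by symmetry,
let both be the pencil with column $v$. It contains $\phi(E_{1j})$ and
$\phi(E_{j1})$, and hence $\phi(E_{jj})$, for $j=2,3$. Being orthogonal
to $\phi(E_{33})$, the matrices $\phi(E_{12})$ and $\phi(E_{22})$
annihilate $v$. They are therefore orthogonal, which is false.

For any nonzero columns $x,x'$ there is $f$ with $fx\ne0\ne fx'$.
Consequently all column pencils go into pencils of one kind, and all
row pencils into pencils of the other kind. After transposing $\phi$ if
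necessary, we have $\phi(xf)\in\FF^*\alpha(x)\beta(f)$ for some maps
$\alpha,\beta$ of projective spaces.

\step{Step 4} Given nonzero $x,f$, choose $g$ and $y\ne0$ with $gx=1$
and $gy=0$. The hypothesis for $P=xg$ and $R=yf$ shows that $fx=0$
implies $\beta(f)\alpha(x)=0$. In particular $\beta(g)\alpha(y)=0$, and
now the same pair gives
$$fx=0\iff\beta(f)\alpha(x)=0.$$
Using dual bases, we see that $\alpha$ and $\beta$ send bases to bases,
and then that $\alpha$ preserves collinearity. Thus $\alpha(x)$ is
proportional to $Tx^\varphi$ with $T$ invertible. The displayed
equivalence forces $\beta(f)$ to be proportional to $f^\varphi T^{-1}$.
\end{proof}

From now on $\Phi:\D\to\M_n(\FF)$ strongly preserves the zeros of $\p$.

\begin{lemma}\label{reduce}
Let $s\ne0$.

{\rm(i)} A matrix $X\in\M_n(\KK)$ is orthogonal to an idempotent $E$ if
and only if $\p(E,\dots,X,\dots,E)=0$ for each position of $X$.

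{\rm(ii)} If $\rk\Phi(P)=1$ for all $P\in\I$, then the conclusion of
Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
(i) Adding the $k$ equations gives $s(XE+(k-2)EXE+EX)=0$. Hence
$EX(\Id-E)=(\Id-E)XE=0$, so $X$ commutes with $E$. Any one of the
equations now reads $sXE=0$. The converse is clear.

(ii) Since $\p(A,\dots,A)=sA^k$, each $\Phi(P)$ is a nonzero multiple
of a rank-one idempotent. By (i),
\begin{equation}\label{orth}
P\perp A\iff\Phi(P)\perp\Phi(A)\qquad(P\in\I,\ A\in\D).
\end{equation}
In particular $\Phi(R)\ne0$ for $R\in\R$. If $R$ is not nilpotent, it
is orthogonal to $n-1$ pairwise orthogonal members of $\I$, and so is
$\Phi(R)$. If $R$ is nilpotent, the same holds with $n-2$, and
$\Phi(R)^k=0$. In both cases $\Phi(R)$ has rank one, and
Lemma~\ref{geom} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{main} for $k\ge3$}

A {\em test} is a linear map $t:X\mapsto\p(R_1,\dots,X,\dots,R_k)$ with
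fixed $R_i\in\R$. Replacing each $R_i$ by $\Phi(R_i)$ gives a linear
map $\hat t$ on $\M_n(\KK)$, and
$$t(A)=0\iff\hat t(\Phi(A))=0\qquad(A\in\D).$$
For $R\in\R$ put $W(R):=\Lin_\KK\Phi(R^\perp)$. A product in which $R$
stands next to a member of $R^\perp$ is zero. So, by multilinearity,
\begin{equation}\label{mixed}
\parbox{0.8\textwidth}{$\p$ vanishes if $j$ of its arguments equal
$\Phi(R)$, where $0<j<k$, and the other $k-j$ lie in $W(R)$.}
\end{equation}

The next two lemmas will also serve in Section~\ref{S3}. For $s\ne0$,
the tests in the first one come from the proof of
\cite[Corollary 2.3]{GK}.

\begin{lemma}\label{tests}
Let $k\ge3$, $P\in\I$ and $N\in P^\perp$. Assume that $s\ne0$, or that
$k\le2n-2$ and $N$ is nilpotent. Then there is a test of the form
$$X\mapsto\tau PXN+\tau'NXP$$
with $\tau\ne0$, and also one with $\tau'\ne0$.
\end{lemma}

\begin{proof}
If $s\ne0$, then for some $i\ne j$ the coefficients of the monomials
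ending in $x_ix_j$ have a nonzero sum $\tau$. Put $x_i=X$, $x_j=N$, and
$P$ elsewhere. A monomial survives only if $X$ separates $N$ from all
copies of $P$, which gives the stated form.

In the other case, relabel the variables so that $x_1\cdots x_k$ occurs
in $\p$. Put $x_1=E_{11}$ and $x_2=X$. For $x_3,\dots,x_k$ take the
first $k-2$ terms of the staircase
$E_{23},E_{33},E_{34},\dots,E_{nn}$. They have a nonzero product
$E_{2l}$ in only one order. This gives the test for the pair
$(E_{11},E_{2l})$, which is similar to $(P,N)$.

The assertion about $\tau'$ follows by symmetry.
\end{proof}

\begin{lemma}\label{indep}
Let $k\ge3$, and let $s\ne0$ or $k\le2n-2$. Fix $r\in\{1,2\}$ and
scalars $c_{ab}\in\FF^*$. Then the matrices $\Phi(c_{ab}E_{ab})$ with
$a\ne r$ and $b\ne1$ are linearly independent over $\KK$, for any
choice of basis. In particular, $\Phi(R)\neq0$ and $\dim
W(R)\ge(n-1)^2$ for every $R\in\R$.
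\end{lemma}

\begin{proof}
We apply maps $\hat t$ to a linear relation among these matrices. For
distinct $a,b,l$, the test with $\tau\neq0$, $P=E_{aa}$ and $N=E_{bl}$
is nonzero on $E_{ab}$. It vanishes on all other matrix units except
possibly $E_{la}$. Taking $l=r$ removes from the relation every
off-diagonal term with $b\ne r$. After this, any $l\notin\{a,r\}$
removes the terms with $b=r$.

Only terms $E_{aa}$ with $a\ne1$ remain. Each is isolated by the test
with $P=E_{aa}-E_{a1}$ and $N=E_{al}+E_{1l}$, where $l\notin\{1,a\}$.

For the last assertion, note that every $R\in\R$ is similar to a
multiple of some $E_{1r}$, and that the listed matrix units lie in
$E_{1r}^\perp$. Also, $R$ is similar to a multiple of $E_{22}$ or
$E_{23}$, both of which are listed for $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $k\ge3$]
Fix $P\in\I$ and put $A=\Phi(P)$, $W=W(P)$. Then $A^k\ne0$, and we must
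show that $\rk A=1$. Expanding $\p(A+tX,\dots,A+tX)$ by \eqref{mixed},
we get
\begin{equation}\label{power}
(A+tX)^k=A^k+t^kX^k\qquad(X\in W),
\end{equation}
where $t$ is an indeterminate. The right side commutes with $A+tX$, and
the coefficient of $t$ in this commutator shows that $X$ commutes with
$A^k$. Also $A\notin W$ by \eqref{mixed}.

\step{Case 1} {\em $A^k$ is not scalar.} Its centralizer then has
dimension at most $(n-1)^2+1$, so it equals $W\oplus\KK A$ by
Lemma~\ref{indep}. Hence $\Id-cA\in W$ for some $c\in\KK$, and
\eqref{mixed} gives
$$A^{k-1}(\Id-cA)=0=A(\Id-cA)^{k-1}.$$
It follows that $A(\Id-cA)=0$, so $cA$ is a nonzero idempotent. By
Lemma~\ref{reduce}(i), all of $W$ is orthogonal to it. Therefore
$(n-1)^2\le(n-\rk A)^2$, and $\rk A=1$.

\step{Case 2} {\em $A^k=\lambda\Id$ with $\lambda\ne0$.} We show that
this cannot happen. Partition matrices into blocks according to the
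generalized eigenspaces of $A$. The operator
$X\mapsto\p(X,A,\dots,A)$ preserves each block. On the diagonal block
of an eigenvalue $\zeta$ it is the sum of $s\zeta^{k-1}\ne0$ and a
nilpotent operator. So $W$ lies in the space $\mathcal O$ of matrices
with zero diagonal blocks.

Suppose that $A$ has at most two eigenvalues. Then
$(n-1)^2\le\dim\mathcal O\le n^2/2$, so $n=3$, and every member of
$\mathcal O$ is singular and has trace zero. Take $Q\in P^\perp\cap\I$.
The matrix $\Phi(Q)^k$ is singular and nonzero, so Case~1 applies to
$Q$. It gives $\Tr\Phi(Q)\ne0$, a contradiction.

Thus $A$ has at least three eigenvalues. Write $k=qk'$, where $q$ is
the largest power of the characteristic dividing $k$, with $q=1$ in
characteristic zero. As $\lambda$ has exactly $k'$ distinct $k$-th
roots, $k'\ge3$. Let $X\in W$. By \eqref{power}, each eigenvalue
$\theta$ of $A+tX$ in an algebraic closure of $\KK((t))$ satisfies
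$$\theta^{k'}=\lambda^{1/q}+\nu t^{k'}\qquad\text{for some }\nu\in\KK.$$
By Hensel's lemma, all $k'$ roots of this equation lie in
$\KK[[t^{k'}]]$. Let $\sigma_2$ denote the second elementary symmetric
function of the eigenvalues. Then $\sigma_2(A+tX)$ has no term in
$t^2$, that is, $\sigma_2(X)=0$.

Polarizing, and using that $W$ consists of trace zero matrices, we get
$\Tr(XY)=0$ for all $X,Y\in W$. The trace form is nondegenerate on
$\mathcal O$, so
$$\dim W\le\tfrac12\dim\mathcal O\le\tfrac12n(n-1)<(n-1)^2.$$
This contradicts Lemma~\ref{indep}. Lemma~\ref{reduce}(ii) completes
the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{main} for $k=2$}

We may assume $\p=xy+\omega yx$ with $\omega\ne-1$. The case
$\omega\ne1$ follows by the argument of \cite{CLS} and
\cite[Corollary 2.5]{GK}. Here $A\perp B$ is equivalent to
$\p(A,B)=\p(B,A)=0$. Let $P_1,\dots,P_n\in\I$ be pairwise orthogonal.
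Since $\Phi(P_j)^2\ne0$, the image of $\Phi(P_j)$ contains a vector
$v_j$ with $\Phi(P_j)v_j\ne0$. The vectors $v_2,\dots,v_n$ are
independent and lie in $\Ker\Phi(P_1)$. So $\rk\Phi(P_1)=1$, as
required.

It remains to treat $xy+yx$ in characteristic different from $2$. We
set up the method for $\p=xy-\epsilon yx$ with $\epsilon=\pm1$, since
the commutator is needed in Section~\ref{S3}.

Let $\xi$ be a row and $\eta$ a column whose $2n$ entries are
independent indeterminates, and let $\LL=\KK(\xi,\eta)$. On the
$2n$-dimensional $\LL$-space of pairs (column, row), consider the
nondegenerate symmetric or alternating form
$$\langle(v,u),(v',u')\rangle=uv'-\epsilon\,u'v .$$
Put $\pi(X)=(X\eta,\xi X)$ and $z_0=(\eta,\epsilon\xi)$. Then, for
$X,Y\in\M_n(\KK)$,
\begin{equation}\label{pair}
\langle\pi(X),\pi(Y)\rangle=\xi\,\p(X,Y)\,\eta,\qquad
\langle\pi(X),z_0\rangle=0 .
\end{equation}
The first expression vanishes exactly when $\p(X,Y)=0$. For a set
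$\mathcal X$ of matrices, let $\rho(\mathcal X)$ be the dimension of
$\Lin_\LL\pi(\mathcal X)$.

\begin{lemma}\label{chain}
{\rm(i)} If $\C\subsetneq\C'$ are cells and $\C$ is proper, then
$\pi\Phi(\C')$ is not contained in the span of $z_0$ and
$\pi\Phi(\C)$.

{\rm(ii)} If $\C$ is a proper cell of size $d$, then $z_0$ and
$\pi\Phi(\C)$ span a space of dimension at least $d$. If $\C$ meets
$\I$, the same holds with $\C\cap\I$ in place of $\C$.
\end{lemma}

\begin{proof}
Take $R,Q$ from Lemma~\ref{cells}(i). By \eqref{pair}, pairing with
$\pi\Phi(Q)$ annihilates $z_0$ and $\pi\Phi(\C)$, but not $\pi\Phi(R)$.
This proves (i).

For (ii), start with $R_1\in\C$, idempotent if possible. Some $Q\in\R$
has $\p(R_1,Q)\ne0$, so $\pi\Phi(R_1)\notin\LL z_0$. Now apply the
preceding argument along a chain of cells of sizes $2,\dots,d$ from
$\FF^*R_1$ to $\C$.
\end{proof}

This proof does not require the matrices in the domain and in the image
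to have the same size.

We shall use a standard fact on local linear dependence; see
\cite{BS}.
\begin{equation}\label{lld}
\parbox{0.8\textwidth}{Two linearly independent operators whose values
at every vector are linearly dependent have the same one-dimensional
image.}
\end{equation}

\begin{lemma}\label{small}
Let $\Omega\subseteq\M_n(\KK)$ be a subspace with
$\rho(\Omega)<\dim\Omega\le4$. Then $\dim\Omega=4$, and $\Omega$
consists of all matrices with columns in $U$ and rows in $U'$, for some
two-dimensional spaces $U,U'$.
\end{lemma}

\begin{proof}
Specializing $\xi,\eta$, we see that for every row $w$ and column $u$
there is a nonzero $Z\in\Omega$ with $wZ=0$ and $Zu=0$. Hence
$\Omega_u:=\{Z\in\Omega:Zu=0\}$ always has dimension at least $2$.

If $\dim\Omega u\le1$ for all $u$, then by \eqref{lld} all nonzero
members of $\Omega$ have the same image $\KK v$. A row $w$ with
$wv\ne0$ then gives a contradiction. So $\dim\Omega u\ge2$ on a dense
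open set of columns $u$. It follows that $\dim\Omega=4$, and that
$\dim\Omega_u=2$ for these $u$.

Apply \eqref{lld} to the action of $\Omega_u$ on rows. It shows that
the rows of all members of $\Omega_u$ are multiples of a single row
$h$. Take $u'$ in the same open set with $hu'\ne0$. Then
$\Omega=\Omega_u\oplus\Omega_{u'}$, so all rows lie in a
two-dimensional space. The same holds for columns, and a comparison of
dimensions finishes the proof.
\end{proof}

In the rest of this subsection, $\epsilon=-1\ne1$ and $X\circ
Y:=XY+YX$. Note that $\Phi(R)\neq0$ for $R\in\R$, and that
$\Phi(R)^2=0$ exactly when $R$ is nilpotent. Call $P\in\I$ {\em good}
if $\Phi(P)^2$ is not scalar, and {\em bad} otherwise.

Let $P\in\I$ and $A=\Phi(P)$. The vectors
\begin{equation}\label{zj}
z_j=(A^j\eta,\,-\xi(-A)^j),\qquad j\ge0,
\end{equation}
pair to zero with $\pi\Phi(P^\perp)$. By Lemma~\ref{chain}(ii) they
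span a space of dimension at most $3$. This dimension is the degree of
the minimal polynomial of $A\oplus(-A)$, which is an even or an odd
polynomial. Therefore
\begin{equation}\label{cubic}
A^3\in\KK A,\qquad\text{and}\qquad
\rho(\Phi(P^\perp))\le2n-3\ \text{ if $P$ is good.}
\end{equation}

\begin{lemma}\label{local}
Let $P,Q,P'\in\I$ be pairwise orthogonal, with $P'$ good. Put
$A=\Phi(P)$ and $X=\Phi(Q)$. Then $A^2X\in\KK X$.
\end{lemma}

\begin{proof}
We may assume $P=E_{11}$ and $Q=E_{22}$. Let $\C\subseteq P'^\perp$ be
the cell of rank-one matrices in the upper left $2\times2$ corner, and
put $\Omega=\Lin_\KK\Phi(\C)$. By \eqref{cubic} and
Lemma~\ref{chain}(i), we have $\rho(\Omega)\le3$, and $\rho\le2$ on the
image of each subcell of size $3$. By Lemma~\ref{small}, the image of
such a subcell spans a space of dimension at most $2$.

\step{Case 1} {\em $\dim\Omega\ge4$.} Apply Lemma~\ref{small} to a
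four-dimensional subspace containing $A$ and $X$, obtaining $U,U'$. If
$\rk X=1$, then $AX=-XA$ gives $AX\in\KK X$, and we are done. If $\rk
X=2$, then $\Ker X\subseteq\Ker A$, and $X$ induces an isomorphism
$\KK^n/\Ker X\to U$ which carries the action of $A$ to that of $-A$.
The action of $A$ on either space has trace $\Tr A$. So $A|_U$ has
trace zero, and its square is scalar. This gives the claim.

\step{Case 2} {\em $\dim\Omega\le3$.} Put $Y=\Phi(E_{12})$. The
matrices $A,Y$ are independent, because $A^2\ne0=Y^2$. Both anticommute
with $\Phi(E_{32})$, while $X$ does not. So $A,X,Y$ is a basis of
$\Omega$. By the remark on subcells,
$$\Phi(E_{11}+E_{12})=aA+bY,\qquad\Phi(E_{22}-E_{12})=a'X+b'Y.$$
Here $b\ne0$, since the first matrix does not anticommute with $X$, and
$a'\ne0$, since the second has nonzero square. The two matrices
anticommute, so $X\circ Y\in\KK C$, where $C:=A\circ Y$.

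The cell $\C$ contains $|\FF|+1\ge4$ non-proportional nilpotents, no
two of which anticommute. Take $E_{12}$ and three others, with images
$$Y_i=a_iA+b_iX+c_iY\qquad(i=1,2,3).$$
For $i\ne j$, the Gram matrix of $\pi(Y),\pi(Y_i),\pi(Y_j)$ is
symmetric, with zero diagonal and all other entries nonzero. It is
therefore invertible. So the pairs $(a_i,b_i)$ are pairwise
independent, and hence two of the pairs $(a_i^2,b_i^2)$ are
independent. But
$$0=Y_i^2\equiv a_i^2A^2+b_i^2X^2\pmod{\KK C}.$$
Thus $A^2$ and $X^2$ are nonzero multiples of $C$. By \eqref{cubic},
$A^2X\in\KK X^3\subseteq\KK X$.
\end{proof}

\begin{lemma}\label{good}
Every $P\in\I$ is good.
\end{lemma}

\begin{proof}
Suppose that $E_{11}$ is bad, and put $A_i=\Phi(E_{ii})$. If $E_{jj}$
is good, then Lemma~\ref{local} gives $A_i^2A_1\in\KK A_1$ for
$i\ne1,j$. As $A_1$ is invertible, these $E_{ii}$ are bad. So we may
assume that $E_{ii}$ is bad for all $i<n$.

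The anticommuting matrices $A_1,A_2$ have nonzero scalar squares. They
generate a unital copy of $\M_2(\KK)$, so $n$ is even and their
commutant is isomorphic to $\M_{n/2}(\KK)$. For
$R\in\{E_{11},E_{22}\}^\perp$, the matrix
$\Psi(R)=(A_1A_2)^{-1}\Phi(R)$ lies in this commutant. Since
$(A_1A_2)^2$ is a nonzero scalar, $\Psi$ is a map from the rank-one
matrices of $\M_{n-2}(\FF)$ to $\M_{n/2}(\KK)$ which strongly preserves
the zeros of $\p$.

If $n\ge6$, apply Lemma~\ref{chain} to $\Psi$, using (ii) for a cell of
size $2n-6$ and then (i). We obtain $2n-5$ independent vectors in a
space of dimension $n$, which is impossible. Hence $n=4$.

Now $\Psi(E_{44})$ anticommutes with the invertible $2\times2$ matrix
$\Psi(E_{33})$. So it has trace zero and scalar square, and $E_{44}$ is
bad as well. These two matrices and their product span the trace zero
$2\times2$ matrices, among which is the nilpotent $\Psi(E_{34})$.
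Therefore $\Phi(E_{34})\in\Lin\{A_3,A_4,A_1A_2A_3A_4\}$. By symmetry,
every $\Phi(E_{ij})$ lies in
$$\Lin\{A_1,A_2,A_3,A_4,A_1A_2A_3A_4\}.$$
Compare, however, the two lists
$$E_{11},E_{12},E_{13},E_{21},E_{31},E_{44}\qquad\text{and}\qquad
E_{11},E_{24},E_{34},E_{42},E_{43},E_{44}.$$
The $i$-th member of the first anticommutes with the $j$-th member of
the second for $i<j$, but not for $i=j$. So the first list has six
independent images, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Fix $P\in\I$, put $A=\Phi(P)$, and write $A^3=\lambda A$. By
Lemmas~\ref{local} and~\ref{good}, for each $Q\in P^\perp\cap\I$ there
is $c_Q\in\KK$ with $\Phi(Q)\perp A^2-c_Q\Id$. If $c_Q\ne c_{Q'}$, then
$\Phi(Q)\perp\Phi(Q')$, so $Q\circ Q'=0$ and $Q\perp Q'$. By
Lemma~\ref{cells}(ii), $c_Q=c$ is constant. As an eigenvalue of $A^2$,
it equals $0$ or $\lambda$.

The matrix $S=A^2-c\,\Id$ is nonzero and orthogonal to all of
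$\Phi(P^\perp\cap\I)$. By Lemma~\ref{chain}(ii),
\begin{equation}\label{last}
2n-3\le\rho(\Phi(P^\perp\cap\I))\le2(n-\rk S),
\end{equation}
so $\rk S=1$.

Suppose that $c=\lambda$, so that $AS=SA=0$. With the notation
\eqref{zj}, the four vectors $z_0$, $z_1$, $(S\eta,0)$, $(0,\xi S)$
pair to zero with $\pi\Phi(P^\perp\cap\I)$. Let $a,b$ be the
coefficients of $z_0,z_1$ in a linear relation among them. Multiplying
its column by $\xi A$ and its row by $A\eta$ gives $\pm a\,\xi
A\eta+b\,\xi A^2\eta=0$. So $a=b=0$, and the four vectors are
independent. This contradicts the first inequality in \eqref{last}.

Hence $c=0\ne\lambda$, and $\rk A=\rk A^2=1$. Lemma~\ref{reduce}(ii)
applies.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{lemma}\label{reflex}
Let $|\FF|\ge3$ and $A,B\in\M_n(\FF)$. Assume that $gy=gAy=0$ implies
$gBy=0$, for all rows $g$ and columns $y$. Then $B\in\FF A+\FF\,\Id$.
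\end{lemma}

\begin{proof}
We have $By\in\Lin\{y,Ay\}$ for all $y$. If $A$ is scalar, so is $B$.
Otherwise, for each nonzero $y$ which is not an eigenvector of $A$,
define $\gamma(y)$ by $By\in\gamma(y)Ay+\FF y$. It depends only on the
point $\FF y$ of the projective space.

Let $y,z$ be independent, with $Ay,Az\notin\Lin\{y,z\}$. Choose $g$
with $gy=gz=0$ and $gAy\ne0\ne gAz$, and rescale $z$ so that $gAy=gAz$.
The hypothesis for $y-z$ gives $gBy=gBz$, so $\gamma(y)=\gamma(z)$.

Fix a non-eigenvector $y$. On each projective line through $y$ other
than $\Lin\{y,Ay\}$, all points $z\neq y$ but at most one satisfy the
above condition. If $\FF$ is infinite, such $z$ form a nonempty Zariski
open set. If $|\FF|=q$, let $L\ge q+1$ be the number of lines through a
point. Then $\gamma$ takes the value $\gamma(y)$ at no fewer than
$1+(L-1)(q-1)$ of the $1+Lq$ points. This is more than half, because
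$$L(q-2)-2q+3\ge q^2-3q+1>0 .$$
In both cases any two nonempty level sets of $\gamma$ meet, so $\gamma$
is constant. Every nonzero vector is then an eigenvector of $B-\gamma
A$, and this matrix is scalar.
\end{proof}

Corollary~\ref{all} follows from Theorem~\ref{main} and the next lemma.

\begin{lemma}\label{extend}
Let $k\ge3$. Assume that $s\ne0$, or that $n\ge4$ and $k\le2n-2$. If
$\Theta$ is standard and $\Phi(R)\in\FF^*\Theta(R)$ for all $R\in\R$,
then \eqref{form} holds on $\D$.
\end{lemma}

\begin{proof}
For $A\in\D$, write $\Phi(A)=TBT^{-1}$ or $\Phi(A)=TB^{\tr}T^{-1}$,
according to the form of $\Theta$. Take a test with $\tau\ne0$ as
constructed in Lemma~\ref{tests}. The same computation, made with $\p$
or with its reversal, gives scalars $\tilde\tau,\tilde\tau'$
independent of $A$ such that
\begin{equation}\label{equiv}
\tau PAN+\tau'NAP=0\iff\tilde\tau P^\varphi BN^\varphi+
\tilde\tau'N^\varphi BP^\varphi=0.
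\end{equation}
Substituting a rank-one $A$ with $PAN\ne0=NAP$ shows that
$\tilde\tau\ne0$.

Now fix $A\in\D$, and let $g,y$ be nonzero with $gy=0$. Choose $x$ with
$gx=1$. Choose $f\ne0$ with $fx=fAx=0$, and also with $fy=0$ if
$n\ge4$. Using $P=xg$ and $N=yf$ in \eqref{equiv}, we get
\begin{equation}\label{impl}
gAy=0\ \Longrightarrow\ g^\varphi By^\varphi=0.
\end{equation}

If $|\FF|\ge3$, write $B=\sum b_iB_i^\varphi$, where
$B_i\in\M_n(\FF)$ and the $b_i\in\FF$ are independent over
$\varphi(\FF)$. By \eqref{impl} and Lemma~\ref{reflex}, each $B_i$ lies
in $\FF A+\FF\,\Id$. So $B=\gamma A^\varphi+\mu\,\Id$.

If $|\FF|=2$, then $\varphi$ is the identity. Choosing $f$ with $fBx=0$
instead of $fAx=0$ gives the converse of \eqref{impl}. Hence $gAy=gBy$
whenever $gy=0$, and $B-A$ is scalar.

Finally, if $A$ is not scalar, then $gAy\ne0$ for some $g,y$ with
$gy=0$. By \eqref{equiv}, $B$ is not scalar, so $\gamma\ne0$. If $A$ is
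scalar, we may take $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{onto}]
We may assume $\Theta(A)=A^\varphi$, the transposed case being
symmetric. Given $c\in\FF$, choose $A\in\D$ with
$\Phi(A)=E_{11}+cE_{12}$. By \eqref{orth}, $A$ is nonzero and
orthogonal to $E_{33},\dots,E_{nn}$ and to $E_{32}+E_{33}$. So
$A=aE_{11}+bE_{12}\in\R$, and Theorem~\ref{main} gives
$c=\varphi(b/a)$.
\end{proof}

\section{Polynomials with a zero sum of coefficients}\label{S3}

Here a scalar summand may appear even on rank-one matrices.

\begin{theorem}\label{zero}
Let $\FF$ be any field and let $\p\ne0$ satisfy $s=0$. Let
$\R\subseteq\D\subseteq\M_n(\FF)$, and let $\Phi:\D\to\M_n(\FF)$
strongly preserve the zeros of $\p$. Then there are a standard map
$\Theta$ and functions $\gamma:\D\to\FF^*$, $\mu:\D\to\FF$ such that
\eqref{form} holds
\begin{itemize}
\item[{\rm(i)}] for all $A\in\R$, if $n\ge3$ and $k=2$;
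\item[{\rm(ii)}] for all $A\in\D$, if $n\ge12$ and $3\le k\le2n-10$.
\end{itemize}
\end{theorem}

Part (i) concerns maps that preserve commutativity in both directions,
without bijectivity or continuity. In part (ii), the bound on $k$
cannot be raised to $2n$, by \cite{AL}.

In both proofs we use the following remark. If $A\in\M_n(\FF)$,
$c\in\KK$ and $\rk(A-c\,\Id)\le1$, then $c\in\FF$. Indeed, the minimal
polynomial of $c$ over $\FF$ divides $n-1$ invariant factors of $A$,
and $2(n-1)>n$.

\subsection{The proof of Theorem~\ref{zero}(i)}

We use $\pi$ and $\rho$ with $\epsilon=1$, so that $z_0=\pi(\Id)$. Fix
$R=xf\in\R$. The matrix $A=\Phi(R)$ is not scalar.

Let $P=yg\in R^\perp\cap\I$ and $X=\Phi(P)$. Some member of $R^\perp$
does not commute with $P$, so $X\notin\KK[A]$. The cell
$\C=\{R,P\}^\perp$ has size $2n-4$, and $yf$ commutes with $\C$ but not
with $P$. By Lemma~\ref{chain}(ii) and \eqref{pair},
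$$\rho(\{\Id,X\}\cup\Phi(\C))\ge2n-3.$$
All these matrices commute with $\Id,A,X,AX$. Hence
$\rho(\{\Id,A,X,AX\})\le3$. Since $\rk\Id>2$, Lemma~\ref{small} shows
that $\Id,A,X,AX$ are linearly dependent.

The first three are independent, so $(A-c_P\Id)(X-b_P\Id)$ is scalar
for some $b_P,c_P\in\KK$. This scalar is zero, as $X\notin\KK[A]$. Thus
$$\Phi(P)-b_P\Id\perp A-c_P\Id\qquad(P\in R^\perp\cap\I).$$
If $c_P\ne c_{P'}$, then $\Phi(P)-b_P\Id\perp\Phi(P')-b_{P'}\Id$. So
the distinct idempotents $P,P'$ commute, and are orthogonal. By
Lemma~\ref{cells}(ii), $c_P=c$ is constant. Lemma~\ref{chain}(ii) now
gives
$$2n-2\le1+2\bigl(n-\rk(A-c\,\Id)\bigr).$$
Therefore $\phi(R):=A-c\,\Id$ belongs to $\R$.

If $P\in\I$ and $P\perp R$, then $\phi(P)$ and $\phi(R)$ commute. They
are not proportional, since $X\notin\KK[A]$, so they are orthogonal.
Conversely, $\phi(P)\perp\phi(R)$ implies that $P$ and $R$ commute.
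Lemma~\ref{geom} completes the proof.\qed

\subsection{The proof of Theorem~\ref{zero}(ii)}

We work over $\KK$ and use Borel's fixed point theorem
\cite[Theorem 10.4]{B}: a connected solvable algebraic group acting on
a nonempty projective variety has a fixed point. It was applied to
spaces of matrices in a similar spirit by Draisma, Kraft and Kuttler
\cite{DKK}.

Let $B\ne0$ be a matrix and $W\subseteq\M_n(\KK)$ a subspace of
codimension at most $2n-1$. Call $(B,W)$ a {\em null pair} if $\p$
vanishes whenever one argument is $B$ and the others lie in $W$. By
\eqref{mixed} and Lemma~\ref{indep}, $(\Phi(R),W(R))$ is a null pair
for every $R\in\R$. For fixed $\dim W$, null pairs form a closed,
conjugation invariant subset of the product of a projective space and a
Grassmannian. So if $\KK B_0$ is a limit of conjugates of $\KK B$, then
$B_0$ also belongs to a null pair. We make three observations.

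\medskip
(a) Let $(B,W)$ be a null pair. A list consisting of $B$ and $k-1$
members of $W$ cannot have a nonzero product in exactly one order.
Otherwise we could substitute it into a monomial occurring in $\p$.

\medskip
(b) Walk from $i$ to $j$ in unit steps and then back, recording a step
from $a$ to $b$ as $E_{ab}$. Denote the resulting list of $2|i-j|$
matrix units by $Z(i,j)$. An initial segment of $Z(i,j)$ has only one
ordering which starts with row index $i$ and has nonzero product.
Indeed, a walk that turns back early can never take the remaining
outward steps. Likewise, a final segment has only one such ordering
ending with column index $i$.

\medskip
(c) Suppose that $W$ has codimension at most $2n-1$ and is invariant
under conjugation by one of the groups $H$ used below. Its annihilator
$\Lambda$ under the trace form is invariant too, and
$\dim\Lambda\le2n-1$. Both spaces are spanned by weight vectors of the
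diagonal torus of $H$. So if $E_{ij}$ spans a whole weight space, then
$$E_{ij}\in W\qquad\text{or}\qquad E_{ji}\in\Lambda.$$
If also $\Id+E_{ji}\in H$, then $E_{ij}\in W$ implies $E_{ji}\in W$: we
conjugate by $\Id+E_{ji}$ and take a weight component.

\begin{lemma}\label{rankone}
If $(B,W)$ is a null pair, then $\rk(B-\mu\,\Id)\le1$ for some
$\mu\in\KK$.
\end{lemma}

\begin{proof}
Suppose not. We first find $u,u'$ such that $u,u',Bu,Bu'$ are
independent. Take $u$ for which $L=\Lin\{u,Bu\}$ is two-dimensional. If
no $u'$ works, then \eqref{lld}, applied modulo $L$, shows that some
$B-\mu\,\Id$ has its image in $L$, and hence equal to $L$. In that case
let $u,u'$ instead span a plane which meets both $L$ and
$\Ker(B-\mu\,\Id)$ trivially.

Choose a basis beginning with $Bu,Bu'$ and ending with $u,u'$.
Conjugate $B$ by $\mathrm{diag}(t^{-1},t^{-1},1,\dots,1,t,t)$, multiply
by $t^2$, and let $t\to0$. We may thus assume that
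$$B=E_{1,n-1}+E_{2n}.$$
Let $H$ be the group of invertible upper triangular matrices whose
first and last diagonal $2\times2$ blocks are proportional. It is
connected and solvable, and it fixes $\KK B$. So we may assume that $W$
is $H$-invariant. The diagonal torus of $H$ is defined by
$t_1t_n=t_2t_{n-1}$. Hence (c) applies to every off-diagonal $E_{ij}$
with at least one index in $\{3,\dots,n-2\}$.

Let $2\le i\le n-2$ and suppose $E_{i+1,i}\notin W$. Then $\Lambda$
contains the span of the $H$-orbit of $E_{i,i+1}$, that is, all
$E_{ab}$ with $a\le i<b$. For $3\le i\le n-3$ this gives at least
$3(n-3)>2n-1$ matrix units, which is impossible. For $i=2$ and $i=n-2$
together it gives $4n-12>2n-1$ of them. So $W$ contains all terms of
$Z(3,n-2)$, and at least one of $E_{n-1,n-2}$ and $E_{32}$.

Accordingly, take the first $k$ terms of the first list below, or the
last $k$ terms of the second:
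$$B,\ E_{n-1,n-2},\ Z(n-2,3);\qquad\qquad Z(3,n-2),\ E_{32},\ B.$$
Both lists have length $2n-8$. In a nonzero product of the chosen
terms, $B$ must come first, respectively last. Its neighbour is then
forced, and so is the rest of the order, by (b). This contradicts (a).
\end{proof}

For the next two lemmas, put $m=n-1$ and index the basis by
$0,1,\dots,m$. Let $H$ now be the group of invertible matrices $c\oplus
G$, where $c\in\KK^*$ and $G$ is upper triangular of size $m$.

Let $W$ be $H$-invariant of codimension at most $2n-1$. If
$E_{i+1,i}\notin W$ with $3\le i\le m-3$, then $\Lambda$ contains all
$E_{ab}$ with $1\le a\le i<b$. Their number is at least
$3(m-3)>2n-1$, because $n\ge12$. This is impossible, so by (c),
\begin{equation}\label{core}
\text{$W$ contains the $2n-12$ terms of $Z(3,m-2)$, and $E_{m-2,m-1}$.}
\end{equation}
The last matrix unit is obtained by conjugating $E_{m-2,m-3}$ by
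$\Id+E_{m-3,m-1}$.

\begin{lemma}\label{scalar}
Suppose that $(B,W)$ is a null pair and $\rk(B-\mu\,\Id)\le1$ with
$\mu\ne0$. Then the value of $\p$ does not change when scalar matrices
are added to its arguments.
\end{lemma}

\begin{proof}
If $B-\mu\,\Id$ is nilpotent, then $\mu\,\Id$ is a limit of conjugates
of $B$. So in all cases we may assume $B=\mu\,\Id+cE_{00}$ with
$c\in\KK$. As $H$ fixes $B$, we may also assume that $W$ is
$H$-invariant.

Let $\p_j$ be obtained from $\p$ by setting $x_j=1$. Multiplication by
$B$ acts as $\mu$ on the matrix units in \eqref{core}, so $\p_j$
vanishes on them. Substitute the first $k-1\le2n-11$ terms of the list
$Z(m-2,3),\,E_{m-2,m-1}$ into $\p_j$, in the order of any given
monomial. By (b), row $m-2$ of the result isolates the coefficient of
that monomial. Hence $\p_j=0$ for every $j$, which is the assertion.
\end{proof}

\begin{lemma}\label{eigen}
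If $(xf,W)$ is a null pair, then $fX\in\KK f$ and $Xx\in\KK x$ for all
$X\in W$.
\end{lemma}

\begin{proof}
By transposing matrices and reversing $\p$, it suffices to prove the
first assertion. Choose the basis so that $f$ is a multiple of the
coordinate row with index $0$, and $xf$ is a multiple of $B=E_{a0}$
with $a\in\{0,1\}$.

Suppose that $fX\notin\KK f$ for some $X\in W$. Conjugate by
$\mathrm{diag}(t^{-1},1,\dots,1)$ and let $t\to0$. This gives a null
pair $(B,W')$ in which $W'$ meets $\Lin\{E_{01},\dots,E_{0m}\}$
nontrivially. The subspaces $W'$ of this dimension with these two
properties form a closed $H$-invariant set. So we may assume that $W$
is one of them and is $H$-invariant. Then $E_{0m}\in W$, and
\eqref{core} holds.

Consider the three lists
\begin{gather*}
B,\ E_{0,m-2},\ Z(m-2,3);\qquad
B,\ E_{0m},\ E_{m,m-2},\ Z(m-2,3);\\
Z(3,m-2),\ E_{3a},\ B.
\end{gather*}
Each has at least $2n-10$ terms. Take the first $k$ terms of the first
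two lists, and the last $k$ terms of the third. As in
Lemma~\ref{rankone}, each selection has a nonzero product in exactly
one order. Since $k\ge3$, it follows from (a) that none of $E_{0,m-2}$,
$E_{m,m-2}$, $E_{3a}$ lies in $W$.

By (c) and $H$-invariance, $\Lambda$ therefore contains
$$E_{b0}\ \text{ and }\ E_{bm}\quad(1\le b\le m-2),\qquad
E_{ab}\quad(3\le b\le m).$$
Thus $\dim\Lambda\ge3(m-2)-1=3n-10>2n-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}(ii)]
We return to the indices $1,\dots,n$. By Lemma~\ref{rankone}, for
$R\in\R$ we have $\Phi(R)=\phi(R)+\mu(R)\Id$ with $\mu(R)\in\FF$ and
$\rk\phi(R)\le1$. By Lemma~\ref{scalar}, either all $\mu(R)$ vanish, or
scalar summands do not affect $\p$. In both cases, replacing $\Phi$ by
$\phi$ on $\R$ gives another strong preserver. So we may assume
$\Phi=\phi$ on $\R$. By Lemma~\ref{indep}, $\Phi(\R)\subseteq\R$.

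Let $P\in\I$ and $R\in P^\perp$, and write $\Phi(P)=xf$, $\Phi(R)=yg$.
These two matrices are independent, by Lemma~\ref{indep} in a basis
where $P=E_{22}$ and $R$ is a multiple of $E_{33}$ or $E_{34}$. Apply
Lemma~\ref{eigen} to the null pairs of $P$ and of $R$. It gives
$(fy)g\in\KK f$ and $(fy)x\in\KK y$, so independence forces $fy=0$.
Likewise $gx=0$. Thus $\Phi(P)\perp\Phi(R)$. Since $\dim
W(P)\ge(n-1)^2$, the space $W(P)$ consists of all matrices orthogonal
to $\Phi(P)$.

Conversely, let $R\in\R$ and $\Phi(R)\perp\Phi(P)$. Then $\Phi(R)\in
W(P)$, so every test vanishing on $P^\perp$ vanishes at $R$. By
Lemma~\ref{tests}, $PRN=NRP=0$ for all nilpotent $N\in P^\perp$. Hence
$R$ commutes with $P$, and is orthogonal or proportional to it. The
theorem now follows from Lemmas~\ref{geom} and~\ref{extend}.
\end{proof}

\section{Final remarks and examples}\label{S4}

For $k=2$ there is in general no description on the whole domain, even
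for bijections; see \cite[Section 4]{GK}. The following examples
concern the other features of our statements.

\medskip
{\em The field homomorphism need not be onto.}
\begin{example}
Let $\FF=\mathbb C$ and let $\p$ have rational coefficients. Then
$A\mapsto A^\varphi$ strongly preserves the zeros of $\p$ for every
field homomorphism $\varphi:\mathbb C\to\mathbb C$.
\end{example}

{\em Theorem~\ref{main} fails for $n=2$.}
\begin{example}
Let $\FF=\mathbb Q$, $\D=\R$ and $\p=x_1\cdots x_k$. Let $\beta$
interchange two one-dimensional subspaces of $\mathbb Q^2$ and fix the
others. Send each matrix with image $U$ and kernel $V$ to some matrix
with image $\beta(U)$ and kernel $\beta(V)$. A product of rank-one
matrices vanishes exactly when the kernel of some factor is the image
of the next. So this map strongly preserves the zeros of $\p$. It does
not have the form in Theorem~\ref{main}, since $\beta$ is not a
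projective transformation.
\end{example}

{\em The scalar summand cannot be dropped from Corollary~\ref{all}.}
\begin{example}
Let $\FF=\mathbb Q$ and let $\p$ be the sum of all six multilinear
monomials of degree $3$. Let $A$ have an irreducible characteristic
polynomial. On $\D=\R\cup\{A\}$, let $\Phi$ fix $\R$ pointwise and send
$A$ to $A+\Id$. For $R=xf$ and $R'=yg$, put $S=RR'+R'R$. Then
$$\p(A,R,R')=AS+SA+RAR'+R'AR.$$
If $S=0$, this is unchanged when $A$ is replaced by $A+\Id$.

Suppose that $S\ne0$ and that the expression vanishes. Then $A$ maps
the image of $S$ into $\Lin\{x,y\}$. As $A$ has no nontrivial invariant
subspace, $x,y$ are independent and $\rk S=1$. Likewise $f,g$ are
independent, so we may assume $gx=0\ne fy$. Applying the expression to
$x$ gives $gAx=0$. The equation then forces $Ax\in\mathbb Qx$, a
contradiction.

Finally, $\p(A,A,R)\ne0$ because $x,Ax,A^2x$ are independent, and
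$\p(A,A,A)\ne0$. All of this applies to $A+\Id$ as well, so $\Phi$
strongly preserves the zeros of $\p$.
\end{example}

{\em A slight increase in the size of the target destroys the
conclusion.}
\begin{example}
Let $\FF=\mathbb Q$ and $\p=xy+yx$. Fix an injection $c:\R\to\FF$ and a
factorization $R=xf$ of each $R\in\R$. Let $\Phi(R)$ act on
$\FF\oplus\FF^n\oplus\FF^2$ by
$$(a,v,w)\mapsto\bigl(0,\ ax,\ (fv,\,c(R)fv)\bigr).$$
For $R'=yg$, the equation $\p(\Phi(R),\Phi(R'))=0$ means that
$fy+gx=0$ and $c(R)fy+c(R')gx=0$. This is equivalent to $R\perp R'$,
and so to $\p(R,R')=0$. Thus $\Phi:\R\to\M_{n+3}(\FF)$ strongly
preserves the zeros of $\p$, although all its values are nilpotent.
\end{example}

The Problem from the Introduction is not settled here for polynomials
with $s=0$ and $3\le k<2n$ when $n<12$ or $k>2n-10$. We do not claim
that these two constants are optimal.

\end{document}
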